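\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\U}{{\rm U}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\gl}{{\mathfrak{gl}}}
\newcommand{\so}{{\mathfrak{so}}}
\newcommand{\osp}{{\mathfrak{osp}}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\End}{{\rm End}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathscr H}}
\newcommand{\cT}{{\mathscr T}}
\newcommand{\ot}{\otimes}

\begin{document}
\title[Invariant theory of quantum supergroups]
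{An elementary proof of the first fundamental theorems for quantum supergroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lehrer, H.~Zhang and R.~B.~Zhang proved that the functor from ribbon graphs to tensor
modules is full for the quantum supergroup of $\gl_{m|n}$ and the modified quantum
supergroup of $\osp_{2\ell+1|2n}$, and that for $\osp_{2\ell|2n}$ it reaches all
homomorphisms $V_q^{\ot r}\to V_q^{\ot s}$ with $r+s<2\ell(2n+1)$.
We give a short proof of these results, valid for every root datum, which assumes neither the
Etingof-Kazhdan quantisation nor any earlier fundamental theorem. After specialisation at $q=1$,
one Casimir identity and two applications of Cramer's rule show that $\osp_{m|2n}$ can acquire
invariants not generated by its bilinear form only from degree $m(2n+1)$.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

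Quantum supergroups \cite{BGZ, Y} deform the enveloping algebras of Lie superalgebras.
Their $R$-matrices allow one to evaluate ribbon graphs as homomorphisms between tensor products of
modules \cite{RT, Z95}. A first fundamental theorem (FFT) of invariant theory asserts that such
evaluations span all the homomorphisms. This paper gives an elementary proof of the FFTs which
Lehrer, H.~Zhang and R.~B.~Zhang \cite{LZZ} established for the general linear and
orthosymplectic series.

Write $\U_q$ for the quantum supergroup of $\fg=\gl_{m|n}$ or $\osp_{m|2n}$ over $\C(q)$, defined
by an arbitrary root datum, $V_q$ for its natural module, and $\cF$ for the associated functor on
ribbon graphs. The main result of \cite{LZZ} has three parts. First, $\cF$ is full for $\gl_{m|n}$.
Second, it is full for $\osp_{2\ell+1|2n}$, once an involution acting by $-1$ on $V_q$ is adjoined
to $\U_q$. Third, for $\osp_{2\ell|2n}$, ribbon graphs span
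$\Hom_{\U_q}(V_q^{\ot r},V_q^{\ot s})$ whenever $r+s<2\ell(2n+1)$. These are
Theorems \ref{thm:gl}, \ref{thm:odd} and \ref{thm:osp} below. A small addition to the argument
gives Theorem \ref{thm:even}, which confirms for $n\ge1$ the expectation expressed in
\cite[Remark 4.1]{LZZ}.

The proof in \cite{LZZ} has two layers. One transports the problem to $q=1$, by means of the
Knizhnik-Zamolodchikov associator and the Etingof-Kazhdan quantisation. This layer can be replaced by
a standard specialisation argument; see \cite[\S 8]{SSS} for its use in a closely related setting.
The other layer consists of the theorems at $q=1$, and specialisation leaves their difficulty
untouched. The FFT for the orthosymplectic supergroup goes back to Sergeev \cite{S01}, and was proved
by super algebraic geometry in \cite{LZ1, DLZ}. The bound $m(2n+1)$ was derived in \cite{LZ2} from
that FFT, Howe duality and a study of the super Pfaffian. The elementary approach of Ehrig and
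Stroppel \cite{ES} applies in a restricted range of degrees.

Our main point is that the second layer also has a short proof, which yields the orthosymplectic FFT
and the bound together. Consider polynomial invariants of $N$ vectors, and take a $\gl_N$-highest
weight vector of least degree among those which are not polynomials in the inner products.
A Casimir identity forces its weight to be a rectangle, with $k$ rows of length $2n+1+k-m$.
Cramer's rule then excludes both $k>m$ and $k<m$. So the degree is $m(2n+1)$, and both
orthosymplectic statements follow. Beyond the construction of $V_q$ and $\cF$, which is needed to
state the theorems, we use only Nakayama's lemma, the double commutant theorem, and the elementary
theory of finite dimensional $\gl_N$-modules.

Several ingredients are familiar. Lemma \ref{lem:schur} is Schur's argument, whose super version is
due to Sergeev \cite{S84} and Berele and Regev \cite{BR}; other treatments of the quantum general
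linear case are in \cite{M, QS}. The operators of Section \ref{sect:operators} are those of Howe
duality \cite{H}, and Lemma \ref{lem:casimir} is a form of the known relation between the Casimir
operators of a dual pair. A similar recursion underlies the Weingarten calculus \cite{CM}.
Lemma \ref{lem:hook} is the hook condition of \cite{BR, S84}. The closest earlier work is
\cite[\S 2]{LZ2}, where highest weight vectors, Laplacians and the leading term map are used to
describe the invariants, with the FFT taken as known. Reducing the number of vectors by an operator
identity recalls Weyl's use of the Capelli identity \cite{W}. What we have not found in the
literature is the argument of Proposition \ref{prop:rectangle}, which turns these tools into a proof
of the FFT itself.

Section \ref{sect:q} fixes the setting and proves the specialisation lemma.
Section \ref{sect:gl} treats the general linear case, and Section \ref{sect:osp} the
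orthosymplectic case.

\section{Quantum supergroups}\label{sect:q}

\subsection{The natural module}
Let $\F=\C(q)$, and let $\A\subset\F$ be the local ring of functions regular at $q=1$.
To \emph{specialise} a vector or matrix over $\A$ is to set $q=1$; we denote this by a bar.
The parity of a homogeneous vector $v$ is written $[v]$, and module homomorphisms are even.

Let $V$ be the natural module of $\fg=\gl_{m|n}$ or $\osp_{m|2n}$ over $\C$. The symmetric group
$\Sym_r$ acts on $V^{\ot r}$ through the graded flip $\tau(v\ot w)=(-1)^{[v][w]}w\ot v$.
Choose any Borel subalgebra of $\fg$, with simple roots $\alpha_i$, and let $\cE_a$ be the standard
basis of the weight lattice. The quantum supergroup $\U_q$ over $\F$ has generators
$e_i,f_i,k_i^{\pm1}$, together with $K_a^{\pm1}$ when $\fg$ is $\gl_{m|n}$ or the abelian algebra
$\osp_{2|0}$. The $k_i$ and $K_a$ are group-like, and
\begin{equation}\label{eq:coproduct}
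\Delta(e_i)=e_i\ot k_i+1\ot e_i,\qquad \Delta(f_i)=f_i\ot1+k_i^{-1}\ot f_i .
\end{equation}
The defining relations will play no role. The natural $\U_q$-module is $V_q=\F\ot V$, and we put
$V_\A=\A\ot V$. We need two features of its construction.

\begin{enumerate}
\item[(Q1)] On a vector of weight $\mu$, the elements $k_i$ and $K_a$ act by $q^{(\alpha_i,\mu)}$
and $q^{(\cE_a,\mu)}$. The elements $e_i$ and $f_i$ preserve $V_\A$, and specialise to nonzero root
vectors of $\fg$ for $\alpha_i$ and $-\alpha_i$.
\item[(Q2)] The braiding $c=\tau R$ of $V_q\ot V_q$ preserves $V_\A^{\ot2}$, and $\bar c=\tau$.
\end{enumerate}

These say that $V_q$ deforms $V$ and that the $R$-matrix deforms the identity.
They can be read off from the explicit matrices, given for arbitrary parity sequences in
\cite[Proposition 3.1, \S4 and Appendix A]{HT}. Some authors adjoin $q^{1/2}$ to $\F$, or place the
$k_i$ differently in \eqref{eq:coproduct}; neither change affects what follows.

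\subsection{Ribbon graphs}\label{sect:ribbon}
For $\gl_{m|n}$, let $\cH$ be the $\F$-linear category of directed ribbon graphs, and let $\cT$ be
the category of tensor products of copies of $V_q$ and $V_q^*$, with all $\U_q$-homomorphisms as
morphisms. For $\osp_{m|2n}$ the module $V_q$ is self-dual; here $\cH$ consists of non-directed
ribbon graphs, and $\cT$ of the tensor powers of $V_q$. In each case
\[
\cF:\cH\longrightarrow\cT
\]
denotes the Reshetikhin-Turaev functor attached to $V_q$ (see \cite{RT, Z95} and
\cite[Appendix A]{LZZ}). By construction it is a tensor functor preserving braiding, duality and twist.
It sends a positive crossing to $c$, and cups and caps to the duality maps.
We say that a space of homomorphisms is \emph{spanned by ribbon graphs} if $\cF$ maps onto it.

Braids reorder tensor factors, while cups and caps move a factor between the source and the target of
a homomorphism, replacing it by its dual. These operations on Hom spaces are invertible, and they and
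their inverses preserve the image of $\cF$. For $\gl_{m|n}$ it is therefore enough to consider the
spaces $\Hom_{\U_q}(V_q^{\ot r},V_q^{\ot s})$. For $\osp_{m|2n}$, such a space is spanned by ribbon
graphs if and only if $\Hom_{\U_q}(\F,V_q^{\ot(r+s)})$ is.

For each $w\in\Sym_r$, choose a positive braid lifting $w$, and let $T_w$ be its image under $\cF$.
By (Q2), $T_w$ preserves $V_\A^{\ot r}$ and
\begin{equation}\label{eq:Tw}
\overline{T_w}=w .
\end{equation}

\subsection{Specialisation}
Fix $r$ and $s$. Let $L$ be the $\A$-module of $\U_q$-homomorphisms $V_q^{\ot r}\to V_q^{\ot s}$ which
map $V_\A^{\ot r}$ into $V_\A^{\ot s}$. Every nonzero homomorphism has a scalar multiple which lies in
$L$ and has nonzero specialisation.

\begin{lemma}\label{lem:special}
If $\phi\in L$, then $\bar\phi$ is a $\fg$-homomorphism. If the specialisations of
$\phi_1,\dots,\phi_p\in L$ span $\Hom_\fg(V^{\ot r},V^{\ot s})$, then $\phi_1,\dots,\phi_p$ span
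$\Hom_{\U_q}(V_q^{\ot r},V_q^{\ot s})$.
\end{lemma}
\begin{proof}
The group-like generators separate weights, so $\phi$ preserves weights and $\bar\phi$ commutes with
the Cartan subalgebra. As $\bar k_i=1$, it follows from (Q1) and \eqref{eq:coproduct} that the actions
of $e_i$ and $f_i$ on tensor powers specialise to those of the corresponding root vectors.
Hence $\bar\phi$ commutes with a set of generators of $\fg$.

Under the second hypothesis, any $\phi\in L$ differs from a $\C$-linear combination of the $\phi_j$ by
a homomorphism with zero specialisation, that is, by an element of $(q-1)L$. Thus
$L=\sum_j\A\phi_j+(q-1)L$. Since $L$ is finitely generated, Nakayama's lemma gives
$L=\sum_j\A\phi_j$.
\end{proof}

\section{Invariant theory of the quantum general linear supergroup}\label{sect:gl}

In this section $\fg=\gl_{m|n}=\End_\C(V)$.

\begin{lemma}\label{lem:schur}
The space $\Hom_\fg(V^{\ot r},V^{\ot s})$ is zero if $r\ne s$, and is spanned by $\Sym_r$ if $r=s$.
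\end{lemma}
\begin{proof}
The identity matrix in $\fg$ acts on $V^{\ot r}$ by $r$, which gives the first claim.
For $X\in\fg$, let $X^{(i)}$ denote its action on the $i$-th factor of $V^{\ot r}$, with the usual sign
rule. For homogeneous $X_1,\dots,X_p\in\fg$, put
\[
\langle X_1,\dots,X_p\rangle=\sum_{i_1,\dots,i_p\text{ distinct}}X_1^{(i_1)}\cdots X_p^{(i_p)} .
\]
The products $X_1^{(1)}\cdots X_r^{(r)}$ span $\End_\C(V^{\ot r})$. Averaging them over $\Sym_r$ shows
that the commutant of $\Sym_r$ is spanned by the elements $\langle X_1,\dots,X_r\rangle$. Now
\[
\langle X_1\rangle\langle X_2,\dots,X_p\rangle=\langle X_1,\dots,X_p\rangle
+\sum_{j=2}^p\pm\langle X_2,\dots,X_1X_j,\dots,X_p\rangle .
\]
By induction on $p$, this commutant is generated by the operators $\langle X\rangle$, through which
$\fg$ acts. A $\fg$-endomorphism therefore lies in the double commutant of $\Sym_r$, which is the
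image of the semisimple algebra $\C\Sym_r$.
\end{proof}

\begin{theorem}[FFT for quantum $\gl_{m|n}$]\label{thm:gl}
The functor $\cF$ is full.
\end{theorem}
\begin{proof}
By Lemmas \ref{lem:special} and \ref{lem:schur} and equation \eqref{eq:Tw}, the space
$\Hom_{\U_q}(V_q^{\ot r},V_q^{\ot s})$ is zero for $r\neq s$, and is spanned by the $T_w$ for $r=s$.
This suffices by Section \ref{sect:ribbon}.
\end{proof}

\section{Invariant theory of the quantum orthosymplectic supergroup}\label{sect:osp}

From now on $\fg=\osp_{m|2n}$. Thus $V$ has dimension $m|2n$, and $\fg$ preserves an even
non-degenerate form on $V$ satisfying $(v,w)=(-1)^{[v][w]}(w,v)$.

\subsection{Operators on the symmetric superalgebra}\label{sect:operators}
Choose a homogeneous basis $b_1,\dots,b_{m+2n}$ of $V$ whose first $m$ members are even, and define
$b^a$ by $(b^a,b_{a'})=\delta_{aa'}$. The tensor $\gamma=\sum_ab_a\ot b^a$ is $\fg$-invariant, and
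$\tau\gamma=\gamma$.

Let $\cS=S(V\ot\C^N)$ be the free supercommutative algebra on $N$ copies of $V$, graded by degree.
For $v\in V$, write $v_i$ for its image in the $i$-th copy, and also for left multiplication by that
element. Let $\partial_i(v)$ be the superderivation which sends $w_j$ to $\delta_{ij}(v,w)$.
As operators,
\begin{equation}\label{eq:ccr}
\partial_i(v)\,w_j=\delta_{ij}(v,w)+(-1)^{[v][w]}w_j\,\partial_i(v).
\end{equation}
In terms of the generators $x_{ai}=(b_a)_i$, we have $\partial_i(b^a)=\partial/\partial x_{ai}$. Define
\[
E_{ij}=\sum_a(b_a)_i\,\partial_j(b^a),\qquad
Q_{ij}=\sum_a(b_a)_i(b^a)_j,\qquad
D_{ij}=\sum_a\partial_i(b_a)\,\partial_j(b^a).
\]
The maps $v\mapsto v_i$ and $v\mapsto\partial_i(v)$ are $\fg$-equivariant and $\gamma$ is invariant, so
all these operators commute with $\fg$. The $E_{ij}$ are the derivations $v_l\mapsto\delta_{jl}v_i$,
and give the natural action of $\gl_N$.

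Let $\cI=\cS^\fg$, and let $\cB\subset\cI$ be the subalgebra generated by the quadratic elements
$Q_{ij}$. Both are graded $\gl_N$-submodules of $\cS$, and $D_{ij}\cI_d\subset\cI_{d-2}$.
For homogeneous $v,w\in V$, the map $u\mapsto v(w,u)-(-1)^{[v][w]}w(v,u)$ belongs to $\fg$.
Hence every $P\in\cI$ satisfies
\begin{equation}\label{eq:inv}
\sum_jv_j\,\partial_j(w)P=(-1)^{[v][w]}\sum_jw_j\,\partial_j(v)P .
\end{equation}

\subsection{Three lemmas}
A \emph{highest weight vector} is a nonzero $P\in\cS$ with $E_{ij}P=0$ for $i<j$ and
$E_{ii}P=\lambda_iP$ for all $i$. Here $\lambda_i$ is the degree of $P$ in the $i$-th copy of $V$, and
$\lambda_1\ge\dots\ge\lambda_N\ge0$.

\begin{lemma}\label{lem:casimir}
If $P\in\cI$ is a highest weight vector of weight $\lambda$, then for each $i$,
\begin{equation}\label{eq:casimir}
\sum_jQ_{ij}D_{ij}P=\Big(\lambda_i(\lambda_i+m-2n-1-i)-\sum_{j>i}\lambda_j\Big)P .
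\end{equation}
\end{lemma}
\begin{proof}
From \eqref{eq:ccr}, $\tau\gamma=\gamma$ and $\sum_a(w,b_a)b^a=w$, we obtain
\begin{align*}
\sum_a\partial_i(b_a)\,(b^a)_j&=\delta_{ij}(m-2n)+E_{ji},\\
\sum_a(-1)^{[b_a][w]}\partial_i(b_a)\,w_j\,\partial_j(b^a)&=\delta_{ij}\,\partial_i(w)+w_jD_{ij}.
\end{align*}
Put $v=b^a$ in \eqref{eq:inv}, apply $\partial_i(b_a)$, and sum over $a$. By these two formulae, the
result is
\[
\sum_jw_jD_{ij}P=(m-2n-1)\,\partial_i(w)P+\sum_jE_{ji}\,\partial_j(w)P .
\]
Now put $w=b^a$, multiply on the left by $(b_a)_i$, and sum over $a$. Since
$(b_a)_iE_{ji}=E_{ji}(b_a)_i-(b_a)_j$, this gives
\[
\sum_jQ_{ij}D_{ij}P=(m-2n-1)E_{ii}P+\sum_j(E_{ji}E_{ij}-E_{jj})P .
\]
The $j$-th term of the last sum is $-\lambda_jP$ if $j>i$, and $(\lambda_i^2-\lambda_i)P$ if $j=i$.
If $j<i$ it is $-\lambda_iP$, because then $E_{ji}E_{ij}P=(\lambda_j-\lambda_i)P$.
\end{proof}

The next two lemmas rest on one observation. The algebra $\cS$ is free over the polynomial ring
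$\cS^+=S(V_{\bar0}\ot\C^N)$ in the even generators $x_{ai}$, $a\le m$. Thus, by Cramer's rule,
a square linear system whose coefficients are distinct even generators has only the zero solution in
$\cS$ when its right side is zero.

\begin{lemma}\label{lem:hook}
If $P$ is a highest weight vector of weight $\lambda$ and $m<k\le N$, then $\lambda_k\le2n$.
\end{lemma}
\begin{proof}
Grade $\cS$ by the degree in the odd generators of the $k$-th copy of $V$, and let $P'$ be the top
nonzero component of $P$. For $j\le m$, the operator $E_{jk}=\sum_ax_{aj}\,\partial/\partial x_{ak}$
annihilates $P$. Its terms with $a\le m$ preserve the grading, and the others lower it. Hence
\[
\sum_{a=1}^mx_{aj}\frac{\partial P'}{\partial x_{ak}}=0,\qquad j=1,\dots,m .
\]
By Cramer's rule, $P'$ involves no even generator of the $k$-th copy. That copy has only $2n$ odd
generators, so $\lambda_k\le2n$.
\end{proof}

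Let $\pi:\cS\to\cS^+$ be the algebra homomorphism which sets the odd generators to zero.
It commutes with $\gl_N$ and with $\so_m\subset\fg$, and it takes the $Q_{ij}$ to the corresponding
elements for the orthogonal space $V_{\bar0}$.

\begin{lemma}\label{lem:body}
If $N\le m$, then $\pi$ is injective on $\cI$.
\end{lemma}
\begin{proof}
Let $0\ne P\in\cI$, and let $P'$ be its nonzero component of least degree, say $p$, in the odd
generators. In \eqref{eq:inv}, take $v=b_a$ with $a\le N$ and $w=b^{a'}$ with $a'>m$. Then $v$ is even
and $w$ is odd, so all terms on the right have degree greater than $p$ in the odd generators.
The component of degree $p-1$ gives
\[
\sum_{j=1}^Nx_{aj}\frac{\partial P'}{\partial x_{a'j}}=0,\qquad a=1,\dots,N .
\]
By Cramer's rule, $P'$ involves no odd generator. Therefore $\pi(P)=P'\ne0$.
\end{proof}

\subsection{Invariant theory over $\C$}

\begin{definition}
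A highest weight vector $P\in\cI$ is \emph{exceptional} if $P\notin\cB$ but $D_{ij}P\in\cB$ for all
$i,j$.
\end{definition}

If $\cI_{d-2}=\cB_{d-2}$ and $\cI_d\ne\cB_d$, then there is an exceptional vector of degree $d$.
Indeed, $\cI_d$ is a semisimple $\gl_N$-module, and any highest weight vector in a complement of
$\cB_d$ will do. As both algebras vanish in negative degrees, induction gives
\begin{equation}\label{eq:induction}
\begin{gathered}
\text{$\cI_d=\cB_d$ unless there is an exceptional vector}\\
\text{in one of the degrees $d,\ d-2,\ d-4,\dots$}
\end{gathered}
\end{equation}

\begin{proposition}\label{prop:rectangle}
The weight of an exceptional vector has exactly $m$ nonzero parts, all equal to $2n+1$.
In particular, its degree is $m(2n+1)$.
\end{proposition}
\begin{proof}
Let $P$ be exceptional of weight $\lambda$. It is not constant, so $\lambda$ has $k\ge1$ nonzero
parts. The left side of \eqref{eq:casimir} lies in $\cB$ and $P$ does not, so the scalar on the right
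vanishes for every $i$. Taking $i=k$ gives $\lambda_k=2n+1+k-m$. Taking $i=1$ gives
\[
\lambda_1(\lambda_1+m-2n-2)=\lambda_2+\dots+\lambda_k\le(k-1)\lambda_1,
\]
whence $\lambda_1\le2n+1+k-m$. Consequently
\begin{equation}\label{eq:rectangle}
\lambda_1=\dots=\lambda_k=2n+1+k-m .
\end{equation}
If $k>m$, this contradicts Lemma \ref{lem:hook}.

Suppose that $k<m$. Only the first $k$ copies of $V$ occur in $P$, so we may take $N=k$.
Apply \eqref{eq:rectangle} to $V_{\bar0}$ in place of $V$, that is, with $n=0$. It shows that the
weight of an exceptional vector for $\so_m$ has at least $m$ nonzero parts, so there is no such vector
in $\cS^+$. By \eqref{eq:induction}, every $\so_m$-invariant in $\cS^+$ is then a polynomial in the
$\pi(Q_{ij})$. In particular $\pi(P)=\pi(P_1)$ for some $P_1\in\cB$. Lemma \ref{lem:body} gives
$P=P_1\in\cB$, a contradiction. Hence $k=m$.
\end{proof}

\begin{theorem}\label{thm:classical}
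Assume that $d<m(2n+1)$, or that $d-m$ is odd. Then $(V^{\ot d})^\fg$ is zero if $d$ is odd, and is
spanned by the tensors $w\,\gamma^{\ot d/2}$, $w\in\Sym_d$, if $d$ is even.
\end{theorem}
\begin{proof}
None of $d,d-2,\dots$ equals $m(2n+1)$, so $\cI_d=\cB_d$ by \eqref{eq:induction} and
Proposition \ref{prop:rectangle}. Take $N=d$. Multiplication identifies the $\fg$-module $V^{\ot d}$
with the weight space $(1,\dots,1)$ of $\cS$, and $\Sym_d$ acts there by permuting the copies of $V$.
The part of $\cB$ of this weight is spanned by the products $Q_{i_1i_2}\cdots Q_{i_{d-1}i_d}$ in which
each index occurs once. There are none if $d$ is odd, and otherwise they are the tensors
$w\,\gamma^{\ot d/2}$.
\end{proof}

\subsection{Invariant theory over $\C(q)$}
The case $m=2\ell$ of the next theorem contains \cite[Proposition 4.1]{LZZ}.

\begin{theorem}\label{thm:osp}
If $r+s<m(2n+1)$, or if $r+s-m$ is odd, then $\Hom_{\U_q}(V_q^{\ot r},V_q^{\ot s})$ is spanned by
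ribbon graphs.
\end{theorem}
\begin{proof}
By Section \ref{sect:ribbon}, it suffices to treat $\Hom_{\U_q}(\F,V_q^{\ot d})$ with $d=r+s$.
The case $d=0$ is trivial. For odd $d$, the space is zero by Theorem \ref{thm:classical} and
Lemma \ref{lem:special}.

Let $d\ge2$ be even. Then Theorem \ref{thm:classical} applies in degree $2$ as well, so
$(V^{\ot2})^\fg=\C\gamma$. The image of the cup under $\cF$ is a nonzero invariant in $V_q^{\ot2}$.
By the first assertion of Lemma \ref{lem:special}, it has a scalar multiple $\gamma_q\in V_\A^{\ot2}$
with $\overline{\gamma_q}=\gamma$. The invariants $T_w\,\gamma_q^{\ot d/2}$ lie in the image of $\cF$,
and specialise to $w\,\gamma^{\ot d/2}$ by \eqref{eq:Tw}. They span by Theorem \ref{thm:classical} and
Lemma \ref{lem:special}.
\end{proof}

For $m=2\ell+1$, the modified quantum supergroup is obtained from $\U_q$ by adjoining a central
group-like involution $\sigma$, which acts on $V_q$ by $-1$.

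\begin{theorem}[FFT for modified quantum $\osp_{2\ell+1|2n}$]\label{thm:odd}
The functor $\cF$ is full as a functor to tensor modules for the modified quantum supergroup.
\end{theorem}
\begin{proof}
A map $V_q^{\ot r}\to V_q^{\ot s}$ commuting with $\sigma$ is zero unless $r+s$ is even. If $r+s$ is
even, then every map commutes with $\sigma$, and Theorem \ref{thm:osp} applies because $r+s-m$ is odd.
\end{proof}

This completes the proof of the three results of \cite{LZZ}.

\subsection{A complement in the case $m=2\ell$}
Let $m=2\ell\ge2$ and $n\ge1$. Suppose that the last two simple roots are
$\cE_{\ell+n-1}\mp\cE_{\ell+n}$, where $\cE_{\ell+n}$ is the weight of an even vector of $V$.
Let $\sigma$ be the isometry of $V$ which exchanges the basis vectors of weights $\pm\cE_{\ell+n}$ and
fixes the others. In the realisation of $V_q$ in \cite[Proposition 3.1]{HT}, conjugation by $\sigma$
exchanges the generators attached to these two roots and fixes the rest. Adjoining $\sigma$ to $\U_q$ as
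a group-like element gives the modified quantum supergroup proposed in \cite[Remark 4.1]{LZZ}.

\begin{theorem}\label{thm:even}
For all $r$ and $s$, the ribbon graphs span exactly the space of $\U_q$-homomorphisms
$V_q^{\ot r}\to V_q^{\ot s}$ which commute with $\sigma$.
\end{theorem}
\begin{proof}
Conjugation by $\sigma$ is an involution on the space of $\U_q$-homomorphisms. If $r+s\le4$, then
$r+s<m(2n+1)$, so every $\fg$-homomorphism commutes with $\sigma$ by Theorem \ref{thm:classical}.
A nonzero $\U_q$-homomorphism anticommuting with $\sigma$ could be rescaled to have a nonzero
specialisation with the same property, so none exists. Thus the images of crossings, cups and caps,
and hence of all ribbon graphs, commute with $\sigma$.

Next, let $P$ be exceptional. By Proposition \ref{prop:rectangle} we may take $N=m$, and then
$\pi(P)\ne0$ by Lemma \ref{lem:body}. As a polynomial in the square matrix $X=(x_{ai})_{a,i\le m}$, the
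element $\pi(P)$ transforms under $\mathrm{GL}_N$ by $\det^{2n+1}$, so it is a multiple of
$(\det X)^{2n+1}$. Since $\sigma\det X=-\det X$, no exceptional vector is fixed by $\sigma$.

The fixed subalgebra $\cI^\sigma$ contains $\cB$ and is stable under the $E_{ij}$ and $D_{ij}$.
The induction leading to \eqref{eq:induction} therefore gives $\cI^\sigma=\cB$. So the conclusion of
Theorem \ref{thm:classical} holds for $\sigma$-fixed invariants in every degree; this is the FFT for
the orthosymplectic supergroup \cite{LZ1, DLZ}. The proofs of Lemma \ref{lem:special} and
Theorem \ref{thm:osp} now apply, with all homomorphisms required to commute with $\sigma$.
\end{proof}

\end{document}
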